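\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[]{Any $6n/5$ spanning arborescences have a rainbow spanning arborescence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setlength{\parskip}{0.075in}

\begin{abstract}
Let $a(n)$ be the smallest $k$ for which any $k$ spanning arborescences on the same $n$ vertices have a rainbow spanning arborescence. The Rainbow Arborescence Conjecture \cite{BKKYY}, a relative of the Ryser--Brualdi--Stein conjecture, states that $a(n)=n-1$. The known upper bound is about $2n$. We show that $a(n)\le\lfloor\frac{6n-7}{5}\rfloor$ for $n\ge2$, and we prove the conjecture for all families in which every vertex has at most two distinct parents.
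\end{abstract}
\maketitle

\section{Introduction}
An \emph{arborescence} is a directed tree in which all vertices can be reached from one of them, the \emph{root}. A single vertex is an arborescence. A \emph{branching} is a union of vertex-disjoint arborescences, and its \emph{size} is its number of arcs. Let $\A=(A_1,\ldots,A_k)$ be a family of arborescences, not necessarily distinct, all spanning the same set of $n$ vertices. Their roots may differ. We say that the arcs of $A_i$ have \emph{color} $i$, and we regard arcs of different colors with the same tail and head as parallel arcs. A set of arcs is \emph{rainbow} if no two of them have the same color. A \emph{parent} of a vertex $v$ is the tail of an arc, of any color, whose head is $v$.

The Ryser--Brualdi--Stein conjecture predicts a partial transversal of size $m-1$ in every Latin square of order $m$, and this was confirmed for large $m$ by Montgomery \cite{Mont}. Aharoni, Kotlar and Ziv \cite{AKZ} proposed an extension to matroids:

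\begin{conj}\label{conj1}
Any $m$ disjoint sets of size $m$, each independent in both of two given matroids, have a rainbow set of size $m-1$ that is independent in both.
\end{conj}

They also proved an approximate form:

\begin{thm}\label{thm1:1}
Under the assumptions of Conjecture~\ref{conj1} there is a rainbow common independent set of size at least $m-\sqrt m$.
\end{thm}

Latin squares without a transversal show that $m-1$ cannot be replaced by $m$. Branchings are also the common independent sets of two matroids, but for them no such example is known. This led to the Rainbow Arborescence Conjecture, studied by B\'erczi, Kir\'aly, Kobayashi, Yamaguchi and Yokoi \cite{BKKYY}:

\begin{conj}\label{conj2}
Any $n-1$ spanning arborescences on $n$ vertices have a rainbow spanning arborescence.
\end{conj}

If all the roots coincide, a greedy algorithm finds the arborescence. In general the root has to be chosen with care, and deciding whether a prescribed root will do is NP-complete \cite{BKKYY}. The following cases were settled in \cite{BKKYY}:

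\begin{thm}\label{thm1:2}
Conjecture~\ref{conj2} holds if at most two vertices are roots of more than one member of the family. It also holds if the underlying undirected graph is a tree or a cycle.
\end{thm}

For arbitrary families the known results lose a factor of two. Write $a(n)$ for the smallest number of spanning arborescences on $n$ vertices that guarantees a rainbow spanning one. From \cite{BKKYY} we have:

\begin{thm}\label{thm1:3}
Any $n-1$ spanning arborescences on $n$ vertices have a rainbow arborescence of size $\lfloor n/2\rfloor$, and $a(n)\le 2n-O(1)$.
\end{thm}

Our method comes from the work of Kotlar and Ziv \cite{KZ} on rainbow matchings. They exchange an edge of a maximum rainbow matching for an edge of the missing color, and observe that the color released in this way is nearly as restricted as the missing one. Exchanges of this kind go back to Woolbright \cite{Wool} and to Brouwer, de Vries and Wieringa \cite{BVW}. In an arborescence we release colors by moving the root.

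We do not prove Conjecture~\ref{conj2} in full. In Theorem~\ref{thm2} we lower the bound on $a(n)$ to $\lfloor\frac{6n-7}{5}\rfloor$, and in Theorem~\ref{thm1} we raise the size in Theorem~\ref{thm1:3} to $\frac34(n-1)$. As a consequence, for spanning arborescences the square root in Theorem~\ref{thm1:1} can be replaced by a logarithm (Corollary~\ref{cor1}). In Theorem~\ref{thm3} we prove the conjecture itself whenever each vertex has at most two distinct parents, which includes the case of a cycle.

\section{Arbitrary families}\label{sec2}
Let $\A=(A_1,\ldots,A_k)$ be a family of arborescences spanning a set $V$, where $|V|=n$ and
\begin{equation*}
k=n-1+s,\qquad s\ge0.
\end{equation*}
A nonempty set $T\subseteq V$ is \emph{closed} for the color $i$ if no arc of $A_i$ goes from $V\setminus T$ to $T$. In this case $T$ contains the root of $A_i$, and the restriction $A_i[T]$ is an arborescence spanning $T$. In particular,
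\begin{equation}\label{eq:disjoint}
\text{two disjoint sets are never closed for the same color.}
\end{equation}

Call a rainbow arborescence $R$ \emph{maximal} if its vertex set $V(R)$ is not properly contained in that of any rainbow arborescence. The larger arborescence need not contain the arcs of $R$. Note that if $H$ is a rainbow set of arcs and $y$ is a vertex, then $H$ contains a rainbow arborescence on the set of vertices reachable from $y$ in $H$.

A color is \emph{missing} from $R$ if no arc of $R$ has that color. Given an arc $(u,v)$ of a missing color, with $u,v\in V(R)$, we allow two kinds of \emph{switch}:
\begin{enumerate}[(a)]
\item If $R$ has an arc parallel to $(u,v)$, replace that arc by $(u,v)$.
\item If $v$ is the root of $R$, add $(u,v)$ and delete the arc of $R$ entering $u$.
\end{enumerate}
Both produce a rainbow arborescence on $V(R)$. In (b) the new root is $u$, which reaches its former descendants as before and all the other vertices through $v$. A color is \emph{free} for $R$ if it is missing from some arborescence obtained from $R$ by a sequence of switches. The sequence may be empty, so missing colors are free. Our first step is to show that there are at least twice as many free colors as missing ones.

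\begin{prop}\label{prop1}
Let $R$ be a maximal rainbow arborescence, and suppose that $T=V\setminus V(R)$ is nonempty. Then $T$ is closed for every free color, and there are at least $2(s+|T|)$ free colors.
\end{prop}

\begin{proof}
Let $i$ be a free color, and let $R'$ be a rainbow arborescence on $V(R)$ from which $i$ is missing. An arc of $A_i$ from $V(R)$ to $T$ could be added to $R'$, against the maximality of $R$. So $T$ is closed for $i$.

The number of colors missing from $R$ is $k-(n-|T|-1)=s+|T|$. Denote it by $m$, and assume that the missing colors are $1,\ldots,m$. Let $r$ be the root of $R$. We construct sets
\begin{equation*}
\{r\}=Y_0\subset Y_1\subset\cdots\subset Y_m\subseteq V(R),\qquad |Y_j|=j+1,
\end{equation*}
such that each vertex of $Y_j$ has a rainbow directed path to $r$ that lies in $Y_j$ and uses only colors from $\{1,\ldots,j\}$. Suppose that $Y_{j-1}$ is given. It is disjoint from $T$, so by (\ref{eq:disjoint}) there is an arc $(y,y')\in A_j$ with $y\notin Y_{j-1}$ and $y'\in Y_{j-1}$. This gives a rainbow path from $y$ to $r$. The union of this path and $R$ is rainbow, and in it $y$ reaches all of $V(R)$. By maximality $y\in V(R)$, and we put $Y_j=Y_{j-1}\cup\{y\}$.

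Now take $y\in Y_m\setminus\{r\}$, and let $y=y_\ell,y_{\ell-1},\ldots,y_0=r$ be its path. The arcs of the path have distinct missing colors, so we can insert $(y_1,y_0),\ldots,(y_\ell,y_{\ell-1})$, in this order, by switches of kind (b). The arc of $R$ entering $y$ is untouched until the last switch, which deletes it. Hence its color is free. The $m$ choices of $y$ give $m$ distinct free colors that appear in $R$, in addition to the $m$ missing colors.
\end{proof}

\begin{prop}\label{prop2}
Under the assumptions of Proposition~\ref{prop1} there is a rainbow arborescence with vertex set $T$, all of whose colors are free for $R$.
\end{prop}

\begin{proof}
Let $f$ be the number of free colors. By Proposition~\ref{prop1}, their restrictions to $T$ form a family of $f\ge2|T|$ arborescences spanning $T$. Suppose that this family has no rainbow spanning arborescence. Applying Proposition~\ref{prop1} to it, with $f-|T|+1$ in the role of $s$, we get $f\ge 2(f-|T|+2)$. Thus $f\le2|T|-4$, a contradiction.
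\end{proof}

\begin{thm}\label{thm1}
Any $n-1$ spanning arborescences on $n$ vertices have a rainbow arborescence of size at least $\frac34(n-1)$.
\end{thm}

\begin{proof}
Let $R_1$ be a rainbow arborescence of largest size, and put $T_1=V\setminus V(R_1)$. We may assume that $T_1\ne\emptyset$. By Proposition~\ref{prop2} there is a maximal rainbow arborescence $R_2$ with $T_1\subseteq V(R_2)$. The set $T_2=V\setminus V(R_2)$ is disjoint from $T_1$, and $|T_2|\ge|T_1|$ by the choice of $R_1$. Proposition~\ref{prop1} and (\ref{eq:disjoint}) give
\begin{equation*}
n-1\ge 2|T_1|+2|T_2|\ge4|T_1|.
\end{equation*}
So the size of $R_1$ is $n-1-|T_1|\ge\frac34(n-1)$.
\end{proof}

\begin{cor}\label{cor1}
Any $n-1$ spanning arborescences on $n$ vertices have a rainbow branching of size at least $n-\log_4(3n+1)$.
\end{cor}

\begin{proof}
We show by induction on $n$ that some spanning rainbow branching has at most $\log_4(3n+1)$ components. This is clear if there is a rainbow spanning arborescence, and in particular if $n=1$. Otherwise let $R$ be a rainbow arborescence of largest size, and put $T=V\setminus V(R)$ and $t=|T|$. By Theorem~\ref{thm1}, $1\le t\le(n-1)/4$. There are $t$ colors missing from $R$, and $T$ is closed for each of them. Apply the induction hypothesis to the restrictions to $T$ of $t-1$ of these colors, and add $R$ to the resulting branching. The number of components is at most
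\begin{equation*}
1+\log_4(3t+1)=\log_4(12t+4)\le\log_4(3n+1).\qedhere
\end{equation*}
\end{proof}

The proof of Theorem~\ref{thm1} used two disjoint sets, each closed for many colors. When there are colors to spare, either these sets are large or we can find a third one.

\begin{thm}\label{thm2}
Let $n\ge2$. Any $\lfloor\frac{6n-7}{5}\rfloor$ spanning arborescences on $n$ vertices have a rainbow spanning arborescence.
\end{thm}

\begin{proof}
Here $s=\lfloor(n-2)/5\rfloor$, so $n\le5s+6$ and
\begin{equation}\label{eq:k}
k=n-1+s\le6s+5.
\end{equation}
Suppose that no rainbow arborescence is spanning. Let $T_1$ be the set of vertices not covered by some maximal rainbow arborescence. By Proposition~\ref{prop2}, another maximal rainbow arborescence covers $T_1$. Let $T_2$ be the set of vertices that it does not cover. The sets $T_1$ and $T_2$ are nonempty and disjoint.

\begin{claim}\label{claim:1}
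$|T_1|+|T_2|\le s+2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:1}]
\renewcommand{\qedsymbol}{}
By Proposition~\ref{prop1} and (\ref{eq:disjoint}) we have $k\ge4s+2(|T_1|+|T_2|)$. Together with (\ref{eq:k}) this gives $2(|T_1|+|T_2|)\le2s+5$.
\end{proof}

The next claim is proved by growing two sets simultaneously, as is done for families with two roots in \cite{BKKYY}.

\begin{claim}\label{claim:2}
Some rainbow arborescence covers $T_1\cup T_2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:2}]
\renewcommand{\qedsymbol}{}
For $j=1,2$, let $Q_j$ be the arborescence on $T_j$ given by Proposition~\ref{prop2}, and let $r_j$ be its root. The set $T_j$ is closed for every color of $Q_j$, so $Q_1\cup Q_2$ is rainbow by (\ref{eq:disjoint}). By Claim~\ref{claim:1} it has at most $s$ arcs, which leaves at least $n-1$ unused colors.

Start with $Y_1=\{r_1\}$ and $Y_2=\{r_2\}$. As long as these sets are disjoint, take a color that has not yet been used. By (\ref{eq:disjoint}) it has an arc entering one of the two sets from outside. Select this arc and add its tail to that set. Throughout the process, every vertex of $Y_j$ reaches $r_j$ along selected arcs. Each step increases $|Y_1|+|Y_2|$ by one, so after at most $n-1$ steps there is a vertex $y\in Y_1\cap Y_2$. The selected arcs, together with $Q_1\cup Q_2$, form a rainbow set in which $y$ reaches all of $T_1\cup T_2$.
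\end{proof}

By Claim~\ref{claim:2} there is a maximal rainbow arborescence that covers $T_1\cup T_2$. The set $T_3$ of vertices that it does not cover is nonempty and disjoint from $T_1$ and $T_2$. By Proposition~\ref{prop1}, each of the three sets is closed for at least $2s+2$ colors. Hence $k\ge6s+6$ by (\ref{eq:disjoint}), which contradicts (\ref{eq:k}).
\end{proof}

\section{Families with two parents at each vertex}
We keep the notation of Section~\ref{sec2}. When the vertices have few parents, the free colors are forced to agree on many arcs. They can then be replaced by copies of a single arborescence.

\begin{thm}\label{thm3}
Let $\A$ be a family of $n-1+s$ spanning arborescences on $n$ vertices, in which at most $s$ vertices have more than two distinct parents. Then $\A$ has a rainbow spanning arborescence. In particular, Conjecture~\ref{conj2} holds if every vertex has at most two distinct parents.
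\end{thm}

\begin{proof}
Call two members of a family \emph{equal} if they consist of the same ordered pairs of vertices. Fix $n$ and $s$, and suppose that $\A$ is a counterexample with as few pairwise unequal members as possible. Let $R$ be a maximal rainbow arborescence, let $T=V\setminus V(R)\ne\emptyset$, and let $F$ be the set of colors that are free for $R$. By Proposition~\ref{prop1}, the root of $A_i$ lies in $T$ for every $i\in F$.

Every color outside $F$ appears in $R$. Let $P$ be the set of heads of the arcs of $R$ whose colors are outside $F$. Then $P\cap T=\emptyset$ and
\begin{equation}\label{eq:P}
|P|=n-1+s-|F|.
\end{equation}

\begin{claim}\label{claim:3}
If the color of an arc $e\in R$ is not free, then $e$ is not parallel to any arc of a free color.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:3}]
\renewcommand{\qedsymbol}{}
No sequence of switches starting from $R$ deletes $e$, since its color would then be free. Suppose that $e$ is parallel to an arc of color $i\in F$. After some sequence of switches the color $i$ is missing, and $e$ is still present. A further switch, of kind (a), deletes $e$. This is a contradiction.
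\end{proof}

In particular, if $i\in F$ and $j\notin F$, then $A_i$ and $A_j$ are not equal.

\begin{claim}\label{claim:4}
The arborescences $A_i$, $i\in F$, are not all equal.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:4}]
\renewcommand{\qedsymbol}{}
Suppose that they all equal $A$. Among the arborescences obtained from $R$ by switches, choose $R'$ so that its root $v$ has the least possible depth in $A$. Since $v\notin T$, it is not the root of $A$, and $A$ has an arc $(u,v)$. Some color is missing from $R'$. This color is free, so it is available for $(u,v)$. If $u\in T$, adding $(u,v)$ to $R'$ contradicts the maximality of $R$. If $u\notin T$, a switch of kind (b) moves the root to $u$, contradicting the choice of $R'$.
\end{proof}

Every vertex of $P$ is entered by an arc of each free color. Let $P_0$ be the set of those vertices of $P$ for which all these arcs have the same tail. By Claim~\ref{claim:3}, a vertex of $P\setminus P_0$ has at least three distinct parents: two in free colors and another one in $R$. Thus $|P\setminus P_0|\le s$, and (\ref{eq:P}) yields
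\begin{equation}\label{eq:P0}
|V\setminus P_0|\le n-|P|+s=|F|+1.
\end{equation}

\begin{claim}\label{claim:5}
There is an uncolored spanning arborescence $B$ with the following property. The arcs in any subset of $B$ of size at most $|F|$ can be given distinct colors from $F$, so that an arc given the color $i$ belongs to $A_i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:5}]
\renewcommand{\qedsymbol}{}
We grow $B$ one arc at a time, using only arcs that occur in free colors. For each arc whose head is outside $P_0$ we reserve a different free color containing it. We begin with the arborescence on $T$ given by Proposition~\ref{prop2}, reserving for each of its arcs the color that it has there.

Suppose that the current vertex set $X\supseteq T$ is not $V$. If some free color is not reserved, let $i$ be such a color. Otherwise $X$ already contains $|F|+1$ vertices outside $P_0$, counting the root, so $V\setminus X\subseteq P_0$ by (\ref{eq:P0}). In that case let $i$ be any free color. The root of $A_i$ lies in $X$, so $A_i$ has an arc from $X$ to $V\setminus X$. Add this arc to $B$, and reserve $i$ for it if its head is outside $P_0$. The process ends with a spanning arborescence.

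Now consider at most $|F|$ arcs of $B$. Give their reserved colors to those whose heads are outside $P_0$. Each of the other arcs belongs to $A_i$ for all $i\in F$, by the definition of $P_0$. So these arcs can be given distinct colors among those that remain.
\end{proof}

Let $\A'$ be the family obtained from $\A$ by replacing $A_i$ with a copy of $B$ for every $i\in F$. No vertex acquires a new parent, so $\A'$ satisfies the hypothesis of the theorem. By Claims~\ref{claim:3} and~\ref{claim:4}, all copies of at least two unequal arborescences have been removed, while copies of only one have been added. By the choice of $\A$, the family $\A'$ therefore has a rainbow spanning arborescence. Its arcs with colors in $F$ form a subset of $B$ of size at most $|F|$. Recoloring them according to Claim~\ref{claim:5} gives a rainbow spanning arborescence of $\A$, a contradiction.
\end{proof}

\end{document}
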